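\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Exact Realizations and Brown Measures]{Exact Realizations and the Brown Measure of Rational Functions in Free Random Variables}
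\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Helton, Mai and Speicher obtain the Cauchy transform of a selfadjoint rational function $r(X)$ on the upper half-plane as a limit of Cauchy transforms of a linear pencil, provided that every inverse occurring in $r$ is bounded. For free variables with arbitrary distributions we remove these restrictions and find the exact range of the method. Every rational function, bounded or not and selfadjoint or not, has a realization which is invertible precisely on its resolvent set and which gives the Cauchy transform there without a limit.

For bounded $r(X)$ the boundary of the spectrum always lies in the support of the Brown measure. Spectrum and support coincide under a condition on the single distributions which cannot be weakened. It holds, for example, for all matrices over the group algebra of a virtually free group. Inside the support we compute the Cauchy transform of the Brown measure, again without regularization.

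\section{Introduction}

A realization trades a noncommutative rational function for a matrix whose entries have degree at most one. For instance,
\begin{equation}\label{eq:ex}
x_1^{-1}x_2x_1^{-1}=\begin{pmatrix}1&0\end{pmatrix}
\begin{pmatrix}0&x_1\\x_1&-x_2\end{pmatrix}^{-1}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
In general, a $k\times k$ matrix of rational expressions can be written as $r=\Delta+\Xi_1\Lambda^{-1}\Xi_2$, with constant matrices $\Delta,\Xi_1,\Xi_2$ and a linear pencil $\Lambda=\Lambda_0+\sum_{j=1}^g\Lambda_jx_j$.

Building on \cite{BMS}, Helton, Mai and Speicher \cite[Theorems 6.10 and 6.11]{HMS} used this to compute the Cauchy transform $G_T(B)=(\mathrm{id}\otimes\tau)[(B-T)^{-1}]$ of $T=r(X_1,\dots,X_g)$. In the selfadjoint case and for $\Im B>0$, the resolvent $(B-T)^{-1}$ is a corner of the inverse of
\begin{equation}\label{eq:bordered}
\begin{pmatrix}B-\Delta&-\Xi_1\\-\Xi_2&\Lambda(X)\end{pmatrix}.
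\end{equation}
One finds $G_T(B)$ by adding $i\eps$ to the lower right block and letting $\eps\searrow0$. The hypothesis is that the $X_j$, and all inverses occurring in $r$, are bounded. If $r$ is regular at $0$, a minimal realization may be used. For non-selfadjoint $r$, a hermitian reduction and a second limit lead to the Brown measure $\mu_T$, as in \cite{BSS}.

How far does this method reach? Two things can go wrong. First, the pencil may be singular although $B-T$ is invertible. If $s_1,s_2$ are free semicircular elements and $X=(s_1,s_1s_2s_1)$, then \eqref{eq:ex} has the bounded value $s_2$, but \eqref{eq:bordered} never has a bounded inverse. Second, $z-T$ may be singular at points far from the support of $\mu_T$. Haagerup and Larsen \cite{HL} found this for $T=uh$, where $u$ is a Haar unitary free from $h$, and $h^{-1}$ is square integrable but unbounded.

We show that, for freely independent $X_j$, the first defect can always be avoided, and that the second one occurs only for the reason visible in this example. Call $x\in\RR\cup\{\infty\}$ a \textbf{thin point} of a probability measure $\mu$ on $\RR$ if $x$ is an accumulation point of $\supp\mu$ and
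\[
\int_{t\ne x}\dist(t,x)^{-2}\,d\mu(t)<\infty ,
\]
where $\dist$ is the chordal distance. The semicircle, free Poisson, arcsine, uniform and Cauchy distributions have no thin points, and neither have finitely supported measures. Our results are the following.

\begin{itemize}
\item \emph{The domain is exact.} For bounded free variables without atoms and a minimal realization, \eqref{eq:bordered} is invertible if and only if $B-T$ has a bounded inverse (Theorem \ref{thm:pencil}). For arbitrary distributions the same holds for a realization in which each row is a function of a single variable. This realization gives $G_T(B)$ at every such $B$ without a limit (Theorem \ref{thm:exact}). We assume neither selfadjointness of $r$, nor regularity at $0$, nor boundedness of any inverse in $r$.

\item \emph{The domain reaches the Brown measure.} If $T$ is bounded, then $\partial\spec T\subseteq\supp\mu_T$. If no $X_j$ has a thin point, then
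\[
\spec T=\supp\mu_T
\]
(Theorem \ref{thm:support}). Conversely, every distribution with a thin point gives rise to a counterexample (Example \ref{ex:thin}).

\item \emph{Inside the support no regularization is needed either.} Outside a real algebraic curve, the Cauchy transform of $\mu_T$ is continuous and is determined by finitely many matrix equations and inequalities (Theorem \ref{thm:inside}).
\end{itemize}

Let us compare this with earlier work. Minimal realizations without regularity at $0$ go back to Cohn and Reutenauer \cite{CR}, and Porat and Vinnikov \cite{PV} extended the domain inclusion of \cite{HMS} to this case. Evaluations in unbounded operators were developed in \cite{MSY,CMMPY,ACSY}. For Haar unitaries and for semicircular elements, Linnell \cite{Li} and Miyagawa \cite{Mi1} showed that a bounded rational function can be built using bounded inverses only; see also \cite{Mi2}.

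Lehner \cite{Le} gave a sufficient condition for the invertibility of free sums, which underlies Proposition \ref{prop:split}. Spectra and Brown measures were compared in examples in \cite{HL,BL}. The result closest to Theorems \ref{thm:support} and \ref{thm:inside} is due to Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. They prove the equality of spectrum and support, and compute the Brown measure, for polynomials in semicircular elements. Here we treat all rational functions and all distributions, where the equality can fail and the equations are no longer algebraic.

Several tools are borrowed. Lemma \ref{lem:res} is the subordination of \cite{Vo,BMS} at a negative real point, and Lemma \ref{lem:index}(i) is a form of the description of atoms in \cite{BBL,ACSY}. Critical subspaces and simple data come from the theory of Brascamp--Lieb inequalities \cite{BCCT}. Step 4 in the proof of Proposition \ref{prop:harm} is a Perron--Frobenius argument in the manner of \cite{EH,KS}; compare its use for minimal linearizations in \cite{GHW}. We prove the versions that we need.

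In Sect.~\ref{sec:sys} we replace pencils by systems of subspaces, which are easier to cut down. Sect.~\ref{sec:exact} constructs the realizations with exact domain. Sect.~\ref{sec:simple} contains the main analytic step, a study of holomorphic families of simple systems whose log-determinant is harmonic. In Sect.~\ref{sec:Brown} we factor $z-T$ into such families, prove the results on Brown measures, and give examples.

\section{Systems of Subspaces in Free Position}\label{sec:sys}

\subsection{Conventions}

Throughout, $X_1,\dots,X_g$ are freely independent selfadjoint operators affiliated with a tracial $W^*$-probability space $(M,\tau)$, and $\mu_j$ is the distribution of $X_j$. We may assume that they generate $M$ and that $g\ge2$. We write $L^0$ for the algebra of affiliated operators and $\cH=L^2(M)\subseteq L^0$.

On matrices over $M$ we put $E=\mathrm{id}\otimes\tau$. The symbol $\Tr$ denotes the unnormalized trace composed with $E$, and $\|\cdot\|_2$ is the corresponding norm. A function $f(t)$ carrying the index $j$ is identified with $f(X_j)$, so that $Ef=\int f\,d\mu_j$. Statements about it hold $\mu_j$-almost everywhere unless we say otherwise. In Sections \ref{sec:sys} and \ref{sec:simple} the variable $t$ need not be real: the $\mu_j$ may live on any probability spaces, with $M$ the free product of the algebras $L^\infty(\mu_j)$.

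The Fuglede--Kadison determinant is given by $\log\Det A=\Tr\log|A|$. It is multiplicative on products and on block triangular matrices, and its logarithm is subharmonic along holomorphic families \cite{Br}. The Brown measure of $T\in M_k(M)$ is $\mu_T=(2\pi k)^{-1}\nabla^2\log\Det(z-T)$. Since $M$ is finite, a square matrix over $M$ is invertible once it is bounded below. A product of square matrices, or a block triangular matrix, is invertible only if its factors, or its diagonal blocks, are.

We have $\cH=\CC1\oplus\bigoplus_j\cH_j$, where $\cH_j$ is spanned by the alternating centered words whose first letter is a function of $X_j$. For a finite-dimensional space $V$ we write accordingly $\xi=\xi_\emptyset+\sum_j\xi_j$ for $\xi\in V\otimes\cH$. For each $j$ we also have $\cH=L^2(\mu_j)\otimes(\cH\ominus\cH_j)$. Thus $\xi$ can be viewed as a function of $t$ with mean $\xi-\xi_j$, on which functions of $X_j$ act by multiplication.

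\subsection{Systems and Their Index}

A \textbf{system} $\cS$ consists of a finite-dimensional Hilbert space $V$ and measurable fields of subspaces $N_j(t)\subseteq V$. Let $P_j(t)$ be the orthogonal projection onto $N_j(t)^\perp$, and put
\[
\bP:V\otimes\cH\to\bigoplus_j\ran P_j,\qquad \xi\mapsto(P_j\xi)_j .
\]
The vectors in $\ker\bP$ are the \textbf{solutions}, and $\cS$ is \textbf{invertible} if $\bP$ is bijective.

A subspace $U\subseteq V$ carries the fields $N_j\cap U$, and $V/U$ carries the images of the $N_j$. The \textbf{index} is
\[
\chi(U)=\dim U-\sum_jE\codim_U(N_j\cap U).
\]
It is upper semicontinuous in $U$, and $\chi(V)=\chi(U)+\chi(V/U)$. In terms of von Neumann dimensions,
\begin{equation}\label{eq:index}
\chi(V)=\dim\ker\bP-\dim\ker\bP^* .
\end{equation}
The \textbf{dual system} $\cS^\dagger$ lives on $V^\dagger=\{a\in V^g:\sum_ja_j=0\}$ and has the fields $\{a:a_j\perp N_j(t)\}$. Its space of solutions is $\ker\bP^*$.

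We call $\cS$ \textbf{full} if $\chi(U)\le0=\chi(V)$ for all $U$. In a full system, subspaces of index $0$ are called \textbf{critical}. A nonzero full system is \textbf{simple} if $0$ and $V$ are its only critical subspaces. Invertible systems are full. Their critical subspaces, and the quotients by these, are again invertible. Indeed, the former inherit a lower bound for $\bP$, the latter inherit surjectivity, and \eqref{eq:index} applies.

A \textbf{morphism} $\cS'\to\cS$ is a linear map $Y$ with $YN_j'\subseteq N_j$. It satisfies $\chi(V')\le\chi(\ker Y)+\chi(\ran Y)$. Hence a nonzero morphism between simple systems is an isomorphism, and the endomorphisms of a simple system are scalars.

\subsection{Resolvents and Lower Bounds}

\begin{lem}\label{lem:res}
Let $H_j(t)\ge0$ be bounded matrix functions, $H=\sum_jH_j$, and $\eps>0$. There are matrices $0\le S_j\le\|H_j\|$ such that, with
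\[
F=\eps+\sum_jS_j,\qquad\omega_j=F-S_j,\qquad Q_j=(\omega_j+H_j)^{-1},\qquad R_j=Q_jF-1,
\]
we have $EQ_j=F^{-1}$ and, with convergence in $L^2$,
\begin{equation}\label{eq:series}
(\eps+H)^{-1}=\sum_wR_wF^{-1}.
\end{equation}
Here $w=(j_1,\dots,j_m)$ runs over all words with $m\ge0$ and distinct neighboring letters, and $R_w=R_{j_1}\cdots R_{j_m}$.
\end{lem}

\begin{proof}
The map $(S_j)\mapsto((EQ_j)^{-1}-\omega_j)$ preserves the set $\{0\le S_j\le\|H_j\|\}$. By Brouwer's theorem it has a fixed point, and there $ER_j=0$. From $Q_j\omega_jQ_j\le Q_j$ we get $E[R_j^*\omega_jR_j]\le S_j$. The numbers $a_m=\sum_{|w|=m}\Tr(R_w^*\omega_{j_1}R_w)$ therefore satisfy $a_{m+1}\le a_m-\eps\sum_{|w|=m}\|R_w\|_2^2$, so $\xi=\sum_wR_w$ converges.

Now $\xi=(1+R_j)(\xi-\xi_j)$, that is, $(\omega_j+H_j)\xi=F(\xi-\xi_j)$. Summing over $j$ gives $(\eps+H)\xi=F$.
\end{proof}

In particular, $Q_j$ is the conditional expectation of $(\eps+H)^{-1}$ given $X_j$, and
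\begin{equation}\label{eq:trace}
E[Q_jH_j]=F^{-1}S_j,\qquad\sum_j\Tr(Q_jH_j)=\dim V-\eps\Tr F^{-1}.
\end{equation}

The \textbf{support} of a system is the smallest $U$ with $\ker\bP\subseteq U\otimes\cH$.

\begin{lem}\label{lem:index}
For every system the following statements hold.
\begin{enumerate}
\item[(i)] We have $\dim\ker\bP=\max_U\chi(U)$. The support is the smallest subspace at which the maximum is attained.
\item[(ii)] If $\chi(U)<0$ for all $U\ne0$, then $\bP$ is bounded below.
\item[(iii)] If $\chi(U)<\chi(V)$ for all $U\ne V$, then $\bP$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:index}, $\chi(U)\le\dim(\ker\bP\cap(U\otimes\cH))$. So it suffices to show $\dim\ker\bP=\chi(V)$ when the support is $V$. Take $H_j=P_j$, and let $p$ be the kernel projection of $H$. As $\eps\to0$ we have $\eps F^{-1}\to Ep>0$. Hence $\omega_j\le F\to0$, and $\Tr(Q_jP_j)\to E\rank P_j$. Now use \eqref{eq:trace}.

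(ii) Suppose that $\bP\xi\to0$ along a sequence of unit vectors, which we view as Hilbert--Schmidt operators into $V$. Put $\Gamma=\xi\xi^*$, and take the polar decomposition $\xi-\xi_j=A_j^{1/2}w_j$. Then $A_j=\Gamma-\xi_j\xi_j^*$, so $\sum_jA_j\ge(g-1)\Gamma$. If $f_j(t)$ is the function representing $\xi$, then $a_j=f_jw_j^*$ takes values in $\operatorname{End}V$ and satisfies
\[
Ea_j=A_j^{1/2},\qquad E[a_ja_j^*]\le\Gamma .
\]
These relations survive a passage to limits along a subsequence, weakly in $L^2$ for the $a_j$. In the limit $P_ja_j=0$, so $\ran a_j\subseteq N_j\cap U$ for $U=\ran\Gamma\ne0$.

Put $b_j=\Gamma^{-1/2}a_j$, with the inverse taken on $U$, and $m_j=Eb_j$. Then
\[
\|m_j\|_2^2=\Tr(m_j^*b_j)\le(E\rank b_j)^{1/2}\|m_j^*b_j\|_2\le\big(E\dim(N_j\cap U)\big)^{1/2}\|m_j\|_2 .
\]
Thus $\sum_jE\dim(N_j\cap U)\ge\sum_j\Tr(\Gamma^{-1}A_j)\ge(g-1)\dim U$. This says $\chi(U)\ge0$, a contradiction.

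(iii) Replace $\mu_j$ by $(1-\delta)\mu_j$ plus a new atom of mass $\delta$, at which we set $N_j=0$. The index becomes $(1-\delta)\chi(U)-\delta(g-1)\dim U$. By semicontinuity and compactness it is still maximal at $V$ when $\delta$ is small. By (i) and \eqref{eq:index}, the new dual system has no nonzero solution. Its index, which is $(1-\delta)\chi(W)+\delta\dim W$ for $W\subseteq V^\dagger$, is therefore at most $0$.

So (ii) applies to the original $\cS^\dagger$. A vector $a\in\bigoplus_j\ran P_j$ is within distance $\|\sum_ja_j\|$ of $V^\dagger\otimes\cH$. It follows that $\|a\|\lesssim\|\sum_ja_j\|=\|\bP^*a\|$.
\end{proof}

\subsection{Splittings}

\begin{definition}
A \textbf{splitting} is a decomposition $V=\bigoplus_jK_j$, with coordinate projections $e_j$, such that $V=K_j\oplus N_j(t)$ and such that the projection $\pi_j(t)$ onto $K_j$ along $N_j(t)$ is square integrable, with
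\begin{equation}\label{eq:split}
E\pi_j=e_j .
\end{equation}
Put $\theta_j=\pi_j-e_j$ and $\Phi(Y)=\sum_jE[\theta_jY\theta_j^*]$. The splitting is \textbf{bounded} if all $\pi_j$ are bounded, and \textbf{stable} if $\Phi$ has spectral radius less than $1$.
\end{definition}

Note that $\theta_j=e_j\theta_j(1-e_j)$. Therefore the powers of $\theta=\sum_j\theta_j$ consist of alternating centered words, and $\|\theta^m\|_2^2=\Tr\Phi^m(1)$. Note also that a splitting forces the dimensions of the $N_j(t)$ to be constant.

\begin{prop}\label{prop:split}
A system is invertible if and only if it has a bounded stable splitting. This splitting is unique: $e_j=E\Pi_j$, where $\Pi_j$ is the idempotent with kernel $\ker P_j$ and range $\bigcap_{i\ne j}\ker P_i$.
\end{prop}

\begin{proof}
Suppose that the system is invertible. Apply Lemma \ref{lem:res} to any $H_j$ lying between two positive multiples of $P_j$. Let $\eps\to0$ along a sequence on which the $S_j$ converge; the $Q_j$ stay uniformly bounded. In the limit, $\pi_j=Q_jH_j$ is diagonalizable with eigenvalues in $[0,1]$, and \eqref{eq:trace} gives $\sum_j\Tr\pi_j=\dim V=\sum_jE\rank\pi_j$. So $\pi_j$ is an idempotent, with kernel $N_j$ and range $K_j=\ker\omega_j$. Since $\sum_jE\pi_j=1$ and $\sum_j\dim K_j=\dim V$, we have a bounded splitting.

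On $K_i$ with $i\ne j$ we have $S_j=0$, hence $R_j=Q_j\omega_j-1=-\theta_j$. By \eqref{eq:series} and Fatou's lemma, $\sum_m\|\theta^m\|_2^2<\infty$. So the splitting is stable.

Conversely, let a bounded stable splitting be given. For $\beta<1$ close to $1$, the matrix $Y=\sum_m\beta^{-m}\Phi^m(\sum_je_je_j^*)$ satisfies $\Phi(Y)\le\beta Y$. Using $Y^{-1}$ as the inner product, we may assume that the $K_j$ are orthogonal and that $E[\theta_j\theta_j^*]\le\beta$. If $\|\bP\xi\|=\eta$, then
\[
e_j\xi+\theta_j(1-e_j)\xi=O(\eta).
\]
Taking the mean in $t$ gives $\|e_j(\xi-\xi_j)\|\le\sqrt\beta\,\|(1-e_j)\xi_j\|+O(\eta)$. On the other hand,
\[
\sum_j\|e_j(\xi-\xi_j)\|^2=\|\xi_\emptyset\|^2+\sum_j\|(1-e_j)\xi_j\|^2 .
\]
So $\xi_\emptyset$ and all $(1-e_j)\xi_j$ are $O(\eta)$. The centered part of the equation now reads $\xi_j+\theta_j(\xi-\xi_j)=O(\eta)$. Thus $(1+\ell)\xi=O(\eta)$, where $\ell\xi=\sum_j\theta_j(\xi-\xi_j)$. Orthogonality of words gives $\|\ell^m\|\le\|\theta^m\|_2$, so $1+\ell$ is invertible and $\bP$ is bounded below. As $\chi(V)=0$, the system is invertible.

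Finally, $\pi_j=e_j(1+\theta)$, and so $\Pi_j=(1+\theta)^{-1}\pi_j=\sum_m(-\theta)^m(e_j+\theta_j)$. This has expectation $e_j$.
\end{proof}

\section{Realizations with Exact Domain}\label{sec:exact}

We call $T\in M_k(L^0)$ \textbf{rational} if $T=r(X)$ for a matrix $r$ of rational expressions all of whose inverses exist in $L^0$. By \cite[Theorem 4.15]{HMS}, which holds over every unital algebra, there is then a realization
\begin{equation}\label{eq:real}
T=\Delta+\Xi_1\Lambda(X)^{-1}\Xi_2,\qquad\Lambda(X)\text{ invertible over }L^0 .
\end{equation}

\subsection{Minimal Linear Pencils}

A rectangular pencil $L=L_0+\sum_jL_jx_j$ is \textbf{expanding} if $\dim\sum_{j=0}^gL_jW>\dim W$ for all subspaces $W\ne0$. We call \eqref{eq:real} \textbf{minimal} if the restrictions of $\Lambda$ to $\ker\Xi_1$ and of $\Lambda^*$ to $\ker\Xi_2^*$ are expanding. For invertible $\Lambda_0$ this means observable and controllable, as in \cite{HMS}.

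Every realization can be cut down to a minimal one. Indeed, suppose that $W\subseteq\ker\Xi_1$ violates the condition. Then $\sum_j\Lambda_jW$ has the same dimension as $W$, because $\Lambda(X)$ is injective, and we pass to the quotients by these two spaces. The second condition is treated by taking adjoints.

\begin{lem}\label{lem:expanding}
If the $X_j$ are bounded and have no atoms, and $L$ is expanding, then $L(X)$ is bounded below.
\end{lem}

\begin{proof}
On $V=\{(\psi,y_1,\dots,y_g):L_0\psi+\sum_jy_j=0\}$ consider the surjective maps $C_j(t)=y_j-tL_j\psi$ and the fields $N_j=\ker C_j$. It suffices to show that $\bP$ is bounded below for this system.

Let $\chi(U)\ge0$. By Kronecker's normal form there are subspaces $U_j\subseteq U$ such that the generic rank of $C_j(t)|_U$ is $\codim_UU_j+\dim Z_j$, where $Z_j=y_j(U_j)+L_j\psi(U_j)$. Since there are no atoms, $U'=\bigcap_jU_j$ satisfies
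\[
\dim U'\ge\chi(U)+\sum_j\dim Z_j .
\]
Put $W=\psi(U')$ and $Z=\sum_jZ_j$. The kernel of $\psi$ on $U'$ has dimension at most $\sum_j\dim Z_j-\dim Z$, so $\dim W\ge\chi(U)+\dim Z$. But $L_0W,\dots,L_gW\subseteq Z$. Hence $W=0$, and then $Z=0$, $\chi(U)=0$ and $U'=0$.

It follows that $U=\bigoplus_jU^{(j)}$ with $U^{(j)}=\bigcap_{i\ne j}U_i$. On $U^{(j)}$ we have $y_i=L_i\psi=0$ for $1\le i\ne j$, and $C_j(t)=-(L_0+tL_j)\psi$. The latter map is injective for every $t$, because $L$ expands lines. So $\bP$ is bounded below on $U\otimes\cH$.

Choose $U$ maximal with $\chi(U)\ge0$. Then Lemma \ref{lem:index}(ii) applies to $V/U$, and the two lower bounds combine.
\end{proof}

\begin{thm}\label{thm:pencil}
Let the free variables $X_j$ be bounded and without atoms, and let \eqref{eq:real} be minimal. Then $\Lambda(X)$ is invertible over $M$ if and only if $T$ is bounded. For $B\in M_k(\CC)$, the pencil \eqref{eq:bordered} is invertible over $M$ if and only if $B-T$ has a bounded inverse, and this inverse is then the upper left corner of the inverse of \eqref{eq:bordered}.
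\end{thm}

\begin{proof}
By Lemma \ref{lem:expanding} we have $\|\psi\|\lesssim\|\Lambda(X)\psi\|+\|\Xi_1\psi\|$, and the row $(-\Xi_2,\Lambda(X))$ is surjective.

Let $(B-T)^{-1}$ be bounded, and suppose that \eqref{eq:bordered} maps $(a,\psi)$ to a vector of norm $\eta$. After changing $(a,\psi)$ by $O(\eta)$ we have $\Lambda(X)\psi=\Xi_2a$. Then $(B-T)a=O(\eta)$. Hence $a$, $\Xi_1\psi$, $\Lambda(X)\psi$, and finally $\psi$ are $O(\eta)$. So \eqref{eq:bordered} is invertible.

If $T$ is bounded, the same argument with first row $(1,0)$ shows that $\Lambda(X)$ is invertible. The remaining assertions follow from the Schur complement formula over $L^0$.
\end{proof}

\begin{rem}
Atoms cannot be allowed here. The function $x_1(x_1+x_2)^{-1}x_1$ is the upper left entry of the inverse of
\[
\begin{pmatrix}0&0&1\\0&x_1+x_2&-x_1\\1&-x_1&0\end{pmatrix},
\]
and this realization is minimal. For two free projections of trace $1/2$ the value is $X_1$, but $(X_1+X_2)^{-1}$ is unbounded. In general we must therefore cut down in a way that depends on the distributions.
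\end{rem}

\subsection{Arbitrary Distributions}

A field $N(t)$ is \textbf{rational} if, for all but finitely many $t$, it is the kernel of a polynomial matrix in $t$. A \textbf{system realization} of $T$ is a system with rational fields, together with maps $c_0,c_1:V\to\CC^k$, such that
\[
\{(c_0\xi,c_1\xi):\xi\in V\otimes L^0,\ P_j\xi=0\text{ for all }j\}=\{(a,Ta):a\in(L^0)^k\}.
\]
From \eqref{eq:real} we get one by setting
\[
V=\Big\{(a,\psi,y):\Lambda_0\psi+\sum_jy_j=\Xi_2a\Big\},\qquad N_j(t)=\{y_j=t\Lambda_j\psi\},
\]
with $c_0=a$ and $c_1=\Delta a+\Xi_1\psi$.

For $B\in M_k(\CC)$, let $\cS_B$ be the system obtained by adding the field $N_0=\ker(Bc_0-c_1)$ over a one-point probability space. It plays the role of \eqref{eq:bordered}. We define $\cS_\infty$ in the same way with $N_0=\ker c_0$.

\begin{thm}\label{thm:exact}
Let $X_1,\dots,X_g$ be free with arbitrary distributions, let $T$ be rational, and take a system realization of $T$ of smallest dimension. For $B\in M_k(\CC)$ the following are equivalent:
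\begin{enumerate}
\item[(i)] $B-T$ has a bounded inverse;
\item[(ii)] $\cS_B$ is invertible;
\item[(iii)] $\cS_B$ has a bounded stable splitting $V=K_0\oplus\dots\oplus K_g$.
\end{enumerate}
In this case the splitting is unique, and
\begin{equation}\label{eq:Cauchy}
G_T(B)=c_0\,\big((Bc_0-c_1)|_{K_0}\big)^{-1}.
\end{equation}
If $T$ is bounded, then $\cS_\infty$ is invertible and $c_0$ is surjective.
\end{thm}

\begin{proof}
Here $\bP$ and $\chi$ refer to the realization itself, without $N_0$. Its support is $V$, for otherwise we could restrict to the support. By Lemma \ref{lem:index}(i) and (iii), $\bP$ is surjective.

We claim that $\chi(U)<0$ for all nonzero $U\subseteq\ker c_0\cap\ker c_1$. Otherwise choose such a $U$ of maximal index. By Lemma \ref{lem:index}(i) and \eqref{eq:index}, the operator $\bP$ of the system on $U$ has dense range, so it is surjective over $L^0$. Hence each $L^0$-solution on $V/U$ lifts to one on $V$, and $V/U$ is a smaller realization of $T$. This proves the claim. Lemma \ref{lem:index}(ii) now gives
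\begin{equation}\label{eq:obs}
\|\xi\|\lesssim\|\bP\xi\|+\|c_0\xi\|+\|c_1\xi\| .
\end{equation}
In particular, $\chi(V)=\dim\ker\bP=k$.

Assume (i), and put $\eta=\|\bP\xi\|+\|(Bc_0-c_1)\xi\|$. Since $\bP$ is surjective, there is a solution $\xi'$ with $\xi-\xi'=O(\eta)$. Then $(B-T)c_0\xi'=O(\eta)$. So $c_0\xi'$ and $c_1\xi'$ are $O(\eta)$, and so is $\xi'$ by \eqref{eq:obs}. Thus the operator of $\cS_B$ is bounded below. Its index is $k-\rank(Bc_0-c_1)\ge0$, so it is invertible and $Bc_0-c_1$ is surjective. The case of $\cS_\infty$ is the same.

Conversely, (ii) gives $\|c_0\xi\|\lesssim\|(B-T)c_0\xi\|$ for all solutions. This implies (i), because an $L^0$-solution becomes square integrable after right multiplication by projections increasing to $1$.

The equivalence with (iii) and the uniqueness come from Proposition \ref{prop:split}. Finally, $c_0\Pi_0=(B-T)^{-1}(Bc_0-c_1)$, and taking expectations gives \eqref{eq:Cauchy}.
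\end{proof}

\section{Simple Systems}\label{sec:simple}

\subsection{Weights}

We need a substitute for the matrices $S_j$ at $\eps=0$ which exists also for non-invertible systems. A \textbf{weight} is a tuple of matrices $S_j\ge0$, with $F=\sum_jS_j\ne0$ and $\omega_j=F-S_j$, such that
\begin{equation}\label{eq:weight}
\langle F\,Ef,Ef\rangle\le E\langle\omega_jf,f\rangle\qquad\text{for all bounded }f\text{ with }f(t)\in N_j(t).
\end{equation}
Weights form a convex cone.

\begin{lem}\label{lem:weight}
For a weight of a simple system we have $F>0$, and $\omega_j$ is positive definite on $N_j(t)$. Let $Q_j(t)$ be the inverse of the compression of $\omega_j$ to $N_j(t)$, extended by zero, and put $\pi_j=1-Q_j\omega_j$. Then
\begin{equation}\label{eq:finite}
EQ_j\le F^{-1},
\end{equation}
and exactly one of the following holds.
\begin{enumerate}
\item[(i)] The weight is \textbf{definite}: $\omega_j>0$ and $EQ_j=F^{-1}$ for all $j$.
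\item[(ii)] The weight is \textbf{split}: the spaces $K_j=\ker\omega_j$ form an $F$-orthogonal splitting, with projections $\pi_j$ and $e_j=F^{-1}S_j$, and $\Phi(F^{-1})\le F^{-1}$.
\end{enumerate}
\end{lem}

Conversely, \eqref{eq:finite} implies \eqref{eq:weight} by the Cauchy--Schwarz inequality. So weights are described by finitely many matrix inequalities.

\begin{proof}
First consider any system with a weight for which $F>0$, and change the inner product so that $F=1$. If a bounded $f$ takes values in $N_j\cap\ker\omega_j$, then \eqref{eq:weight} gives $E[hf]=0$ for all bounded scalar $h$, so $f=0$. Thus $Q_j$ is defined. Testing \eqref{eq:weight} with $f=1_AQ_jv$, where $Q_j$ is bounded on $A$, gives $E[1_AQ_j]^2\le E[1_AQ_j]$. This proves \eqref{eq:finite}. Since $E\dim N_j=\Tr(\omega_jQ_j)$ and $\sum_j\omega_j=g-1$, we obtain
\begin{equation}\label{eq:chi}
\chi(V)=-\sum_j\Tr\big(\omega_j(1-EQ_j)\big)\le0 .
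\end{equation}

An arbitrary weight descends to $V/\ker F$, as one sees by lifting and truncating the functions $f$. So $\chi(V/\ker F)\le0$, and for a simple system this forces $\ker F=0$. Again take $F=1$. By \eqref{eq:chi}, $(EQ_j)\omega_j=\omega_j$.

For $i\ne j$ we have $\omega_j=1$ on $K_i=\ker\omega_i$, so the $K_i$ are orthogonal. The orthogonal projection $\omega_j^{1/2}Q_j\omega_j^{1/2}$ onto $\omega_j^{1/2}N_j$ has mean $\omega_j$, so it fixes $K_i$. This means $K_i\subseteq N_j+K_j$. Hence $U=\bigoplus_iK_i$ satisfies $\codim_U(N_j\cap U)\le\dim K_j$, and $U$ is critical.

If $U=0$ we are in case (i). If $U=V$, then $V=K_j\oplus N_j$ and $\omega_j=1-e_j$. Moreover $Q_j\omega_j$ is the projection onto $N_j$ along $K_j$, and it has mean $1-e_j$. Finally $\theta_j\theta_j^*=e_jQ_je_j$, which gives (ii).
\end{proof}

The next inequality compares two systems.

\begin{lem}\label{lem:compare}
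Let $F,F'>0$ and $\omega_j\ge0$ satisfy $\sum_j\omega_j\ge(g-1)F$. Let $Q_j,Q_j'\ge0$ be bounded functions with $EQ_j'=F'^{-1}$. Suppose that matrices $Y,A_j$ and a real number $s$ satisfy
\[
Y=E[Q_jA_jQ_j']\quad\text{for all }j,\qquad\sum_jA_j=(g-1)FYF'+s1 .
\]
Then
\[
\sum_j\Tr\big(Y^*(\omega_j-\omega_jQ_j\omega_j)YF'Q_j'F'\big)\le s\,\Re\Tr Y .
\]
\end{lem}

\begin{proof}
Expand the inequality $\|Q_j^{1/2}(A_j-\omega_jYF')Q_j'^{1/2}\|_2^2\ge0$. The result is
\begin{align*}
\Tr(Y^*A_j)&\ge2\Tr(Y^*\omega_jYF')-\Tr(Y^*\omega_jQ_j\omega_jYF'Q_j'F')\\
&=\Tr(Y^*\omega_jYF')+\Tr\big(Y^*(\omega_j-\omega_jQ_j\omega_j)YF'Q_j'F'\big).
\end{align*}
Now sum over $j$.
\end{proof}

\subsection{Holomorphic Families}

Let each $\mu_j$ have full support in a compact metric space $\Omega_j$, and let $\DD$ be a disc. A \textbf{simple family} consists of $n_j\times n$ matrices $C_j(z,t)$, where $\sum_jn_j=n$, with the following properties. They are continuous and of rank $n_j$ on all of $\DD\times\Omega_j$, they are holomorphic in $z$, and each system $\cS_z$ with fields $\ker C_j(z,\cdot)$ is simple. The family is \textbf{moving} if $\cS_z\not\cong\cS_{z'}$ for almost every pair $(z,z')$.

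Let $C(z)\in M_n(M)$ be the matrix with row blocks $C_j$, and write $\dot C=\partial_zC$. We apply Lemma \ref{lem:res} to $H_j=C_j^*C_j$, so that $H=C^*C$, and mark the resulting objects with $\eps$. Put
\[
\lambda=\Tr(\eps+H)^{-1}=\Tr(F^\eps)^{-1},\qquad u_\eps=\tfrac12\Tr\log(\eps+H),\qquad u=\log\Det C .
\]
All constants below are uniform for $z$ in compact sets and $0<\eps\le1$. Note that $\lambda\gtrsim1$.

\begin{lem}\label{lem:uniform}
For a simple family we have $1\le\lambda F^\eps\lesssim1$ and $\eps\lambda^2\lesssim1$. If $z_m\to z$ and $\eps_m\to0$, then along a subsequence $(\lambda S_j^\eps)$ converges to a weight of $\cS_z$. Along this subsequence, $\eps\lambda^2\to0$ if the weight is split, and $\eps\lambda^2\gtrsim1$ if it is definite.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\langle F^\eps Ef,Ef\rangle\le E\langle(\omega_j^\eps+H_j)f,f\rangle$. So \eqref{eq:weight} holds for $F^\eps$ and $\omega_j^\eps$. This inequality is homogeneous, and it passes to limits because $P_j$ is uniformly continuous in $z$.

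Consider a limit of $(\eps,S_1^\eps,\dots,S_g^\eps)/\Tr F^\eps$ along a sequence on which $z$ converges. Either its first entry is positive, or the other entries form a weight. In both cases the limit of $F^\eps/\Tr F^\eps$ is invertible. So $F^\eps$ has bounded condition number, which is the first claim.

By \eqref{eq:trace} and $\sum_jn_j=n$,
\[
\eps\lambda^2=\sum_j\Tr\big(\lambda^{-1}+C_j(\lambda\omega_j^\eps)^{-1}C_j^*\big)^{-1}.
\]
This is bounded, because $\lambda\omega_j^\eps\lesssim1$. Hence $\eps\lambda\to0$ as $\eps\to0$, and limits of $(\lambda S_j^\eps)$ are weights. If the limit is definite, the right side stays away from $0$. If it is split, then $C_j$ maps $\ker\omega_j$ onto $\CC^{n_j}$. For $\omega>0$ we have
\[
\langle(C_j\omega^{-1}C_j^*)^{-1}y,y\rangle=\min\{\langle\omega v,v\rangle:C_jv=y\},
\]
so in this case the right side tends to $0$ by dominated convergence.
\end{proof}

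\subsection{Harmonic Log-Determinants}

\begin{prop}\label{prop:harm}
Consider a moving simple family for which $u$ is harmonic on $\DD$. Then every $\cS_z$ has a stable splitting $(K_j(z))$, and one of the following holds.
\begin{enumerate}
\item[(i)] All $\cS_z$ are invertible.
\item[(ii)] No $\cS_z$ is invertible, and there are $j$ and $t_0\in\Omega_j$ with $K_j(z)\cap\ker C_j(z,t_0)\ne0$ for all $z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: we show that $\eps^{1/2}\lambda\to0$ in $L^1_{\rm loc}(\DD)$.}
Differentiation gives
\[
J_\eps:=2\partial\bar\partial u_\eps=\eps\,\big\|(\eps+CC^*)^{-1/2}\dot C(\eps+H)^{-1/2}\big\|_2^2 .
\]
By Lemma \ref{lem:uniform}, $0\le u_\eps-u=\frac12\int_0^\eps\lambda\lesssim\eps^{1/2}$. As $u$ is harmonic, every test function $\varphi\ge0$ satisfies
\begin{equation}\label{eq:J}
\int\varphi J_\eps=2\int(\partial\bar\partial\varphi)(u_\eps-u)\lesssim\eps^{1/2}.
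\end{equation}

Put $a_\eps(z)=\eps^{3/4}(\eps+H)^{-1}$. Then $\|a_\eps\|_2^2\le\eps^{1/2}\lambda\lesssim1$, and
\[
\partial a_\eps=-\eps^{3/4}C^*(\eps+CC^*)^{-1}\dot C(\eps+H)^{-1}.
\]
Hence $\|\bar\partial a_\eps\|_2^2=\|\partial a_\eps\|_2^2\le\eps^{-1/2}J_\eps$. By \eqref{eq:J}, the Dirichlet integrals of the $a_\eps$ are bounded on compact sets.

On the other hand, we claim that
\begin{equation}\label{eq:orth}
\Tr\big(a_\eps(z)a_\eps(z')\big)\to0\qquad\text{whenever }\cS_z\not\cong\cS_{z'} .
\end{equation}
It suffices to consider sequences $\eps\to0$ along which the weights at $z$ converge as in Lemma \ref{lem:uniform}. If the limit is split, then $a_\eps(z)\to0$. Suppose that it is definite. We drop the index $\eps$ and mark objects at $z'$ by a prime. With $\xi=(\eps+H)^{-1}$, put
\[
Y=E[\xi\xi'^*],\qquad A_j=F\,E[(\xi-\xi_j)(\xi'-\xi_j')^*]\,F' .
\]
Since $\xi=Q_jF(\xi-\xi_j)$ and $\xi_\emptyset=F^{-1}$, Lemma \ref{lem:compare} applies with $s=1$.

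Now $\omega_j-\omega_jQ_j\omega_j$ is the parallel sum of $\omega_j\gtrsim\lambda^{-1}$ and $H_j\gtrsim P_j$, so it is $\gtrsim\lambda^{-1}P_j$. Also $Q_j'\gtrsim\lambda'(1-P_j')$. As there is no nonzero morphism $\cS_{z'}\to\cS_z$, we obtain
\[
\|Y\|\gtrsim\frac{\lambda'}{\lambda}\sum_j\|P_jYF'(1-P_j')\|_2^2\gtrsim\frac{\|Y\|^2}{\lambda\lambda'},
\]
with constants depending on $z$, $z'$ and the sequence. So $\|Y\|\lesssim\lambda\lambda'\lesssim\eps^{-1}$, and $\eps^{3/2}\Tr Y\to0$. This proves \eqref{eq:orth}.

By \eqref{eq:orth} and dominated convergence, the average of $a_\eps$ over any fixed square tends to $0$ in norm. Poincar\'e's inequality on squares of side $\delta$ then gives $\limsup\int\|a_\eps\|_2^2\lesssim\delta^2$ on compact sets. Thus $\|a_\eps\|_2^2\to0$ in $L^1_{\rm loc}$. Step 1 follows from
\[
\eps^{1/2}\lambda=\eps^{1/2}\int_\eps^\infty s^{-3/2}\|a_s\|_2^2\,ds .
\]

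\emph{Step 2: a holomorphic limit.}
By Step 1 the bound in \eqref{eq:J} improves to $o(\eps^{1/2})$. The matrices
\[
e_j^\eps=(F^\eps)^{-1}S_j^\eps=E[(\eps+H)^{-1}C_j^*C_j]
\]
are bounded. From
\[
\bar\partial\big((\eps+H)^{-1}C^*\big)=\eps(\eps+H)^{-1}\dot C^*(\eps+CC^*)^{-1}
\]
and the Cauchy--Schwarz inequality we get $\|\bar\partial e_j^\eps\|^2\lesssim\lambda J_\eps\lesssim\eps^{-1/2}J_\eps$. Hence $\bar\partial e_j^\eps\to0$ in $L^2_{\rm loc}$.

So there is a sequence $\eps\to0$ along which, almost everywhere, $e_j^\eps$ converges to a holomorphic function $e_j$ and $\eps\lambda^2\to0$. By Lemmas \ref{lem:weight} and \ref{lem:uniform}, for almost every $z$ the $e_j(z)$ come from a split weight with $1\le F\lesssim1$. For these $z$,
\begin{equation}\label{eq:power}
\|\theta(z)^m\|_2^2=\Tr\Phi^m(1)\lesssim1\qquad\text{uniformly in }m .
\end{equation}

\emph{Step 3: the splitting exists for every $z$.}
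The $e_j(z)$ are complementary idempotents for all $z$. Let $\kappa_j(z)$ be a holomorphic frame of $K_j(z)=\ran e_j(z)$, and put
\[
\delta_j(z,t)=\det\big(C_j(z,t)\kappa_j(z)\big),\qquad\pi_j=\kappa_j(C_j\kappa_j)^{-1}C_j .
\]
By \eqref{eq:power} and Fubini's theorem, for almost every $t$ the meromorphic function $\pi_j(\cdot,t)$ is locally square integrable. So it has no poles, and $\delta_j(\cdot,t)$ has no zeros. By the mean value property, $z\mapsto\pi_j(z,\cdot)$ is holomorphic with values in $L^2(\mu_j)$. Thus \eqref{eq:split} and \eqref{eq:power} hold for all $z$.

\emph{Step 4: stability.}
Suppose that $\Phi$ has spectral radius at least $1$ at $z_0$. Then $\|\theta(z_0)^m\|_2\ge1$ for all $m$. The holomorphic maps $z\mapsto\theta(z)^m$ are equicontinuous by \eqref{eq:power}. Hence, for $z,z'$ near $z_0$, the map $\Psi(Y)=\sum_jE[\theta_jY\theta_j'^*]$ satisfies
\[
\Re\Tr\Psi^m(1)=\Re\Tr\big(\theta^m(\theta'^m)^*\big)\ge\tfrac12\qquad\text{for all }m .
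\]
A Ces\`aro limit of the bounded sequence $\Psi^m(1)$ is a fixed point $Y\ne0$ of $\Psi$.

Choose $z,z'$ so that $\cS_z\not\cong\cS_{z'}$ and both splittings come from weights. In coordinates which are orthonormal for $F$ and $F'$, respectively, we have $\Phi(1)\le1$, $\Phi'(1)\le1$ and $e_jY=Ye_j'$. Normalize $\|Y\|=1$, and let $W=\{v:|Yv|=|v|\}$. For $v\in W$,
\[
|v|^2=\sum_jE\langle Y\theta_j'^*v,\theta_j^*Yv\rangle\le|v|^2 .
\]
Equality forces $\theta_j'^*v\in W$ and $Y\theta_j'^*v=\theta_j^*Yv$. So $W^\perp$ is invariant under all $e_j'$ and $\pi_j'(t)$, and is therefore critical. By simplicity $W^\perp=0$. Then $\pi_j'Y^*=Y^*\pi_j$, so $Y^*$ is a nonzero morphism $\cS_z\to\cS_{z'}$. This is a contradiction.

\emph{Step 5: the alternative.}
Since $\mu_j$ has full support, Hurwitz's theorem shows that for every $t\in\Omega_j$ the function $\delta_j(\cdot,t)$ is either zero-free or identically zero. If it is always zero-free, the splittings are bounded, and (i) holds by Proposition \ref{prop:split}.

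Otherwise $\delta_j(\cdot,t_0)\equiv0$ for some $j$ and $t_0$, and our splitting is unbounded for every $z$. If some $\cS_z$ were invertible, this would hold on an open set. There $e_j^\eps$ converges to the projections of a bounded splitting, by the proof of Proposition \ref{prop:split}. This contradicts Step 2, so (ii) holds.
\end{proof}

\subsection{The Derivative of the Log-Determinant}

\begin{prop}\label{prop:deriv}
Consider a moving simple family such that no $\cS_z$ has a nonzero morphism to $\cS_z^\dagger$. Then all weights of $\cS_z$ give the same functions $\pi_j$. The function $u$ is continuously differentiable, and
\begin{equation}\label{eq:deriv}
2\partial u=\sum_j\Tr\big(\pi_jC_j^+\dot C_j\big),\qquad C_j^+=C_j^*(C_jC_j^*)^{-1}.
\end{equation}
The set of $z$ with a definite weight is open. On it $u$ is real analytic, and $\nabla^2u>0$ almost everywhere.
\end{prop}

\begin{proof}
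Definite weights solve the equations $EQ_j=F^{-1}$ and $\sum_j\omega_j=(g-1)F$. Linearize these at a definite weight, with $A_j$ the variation of $\omega_j$. This gives
\[
Y=E[Q_jA_jQ_j],\qquad\sum_jA_j=(g-1)FYF .
\]
The matrix $\omega_j-\omega_jQ_j\omega_j\ge0$ has kernel $N_j$. So Lemma \ref{lem:compare} with $s=0$ shows that $YF$ is an endomorphism, hence a scalar. After subtracting a multiple of $(\omega_j)$ we have $Y=0$. Then $\|Q_j^{1/2}A_jQ_j^{1/2}\|_2^2=\Tr(Y^*A_j)=0$. Thus $v\mapsto(A_jv)_j$ is a morphism into $\cS_z^\dagger$, and it vanishes. The linearized equations therefore allow only rescaling.

Adding any weight to a definite weight gives a definite weight. So a definite weight is, up to scaling, the only weight of $\cS_z$. If there is no definite weight, then the sum of two split weights is split. The kernels of its $\omega_j$ are the intersections of the two kernels and have the same dimension $n_j$, so the two splittings agree. Hence $\pi_j$ is unique in either case.

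We have $2\partial u_\eps=\sum_j\Tr(\pi_j^\eps C_j^+\dot C_j)$ with $\pi_j^\eps=1-Q_j^\eps\omega_j^\eps$. By Lemma \ref{lem:uniform},
\[
E|Q_j^\eps\omega_j^\eps v|^2\le\langle\lambda\omega_j^\eps v,v\rangle\lesssim|v|^2 .
\]
Let $z_m\to z$ and $\eps_m\to0$, with converging weights. If the limit is definite, then $\lambda\to\infty$, so $\pi_j^\eps\to\pi_j$ pointwise. If it is split, then $\pi_j^\eps$ vanishes on $\ker C_j(z_m,t)$ and tends to the identity on $K_j$ by the last display. In both cases $\pi_j^\eps\to\pi_j$ in measure, and hence in $L^1$. So $2\partial u_\eps$ converges locally uniformly to the right side of \eqref{eq:deriv}.

Limits of weights with $\Tr F=1$ are weights. Hence the set of $z$ with a definite weight is open, and the normalized weight is continuous on it. By the implicit function theorem it is real analytic, and so is $u$. If $u$ were harmonic on a disc in this set, Step 1 above would produce split weights there, which is impossible.
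\end{proof}

Formula \eqref{eq:deriv} also holds for a family of invertible systems, with $\pi_j$ taken from the bounded stable splitting. This follows by letting $\eps\to0$ as in the proof of Proposition \ref{prop:split}.

\section{Brown Measures of Rational Functions}\label{sec:Brown}

From now on $T\in M_k(M)$ is rational and bounded. The $X_j$, and the inverses occurring in $T$, may still be unbounded. An unbounded rational $T$ with a point $z_0$ in its resolvent set is covered by passing to $(z_0-T)^{-1}$. We use the systems $\cS_z$ of Theorem \ref{thm:exact}, and $j$ now runs from $0$ to $g$.

\subsection{Factorization into Simple Families}

\begin{prop}\label{prop:factor}
There are a finite set $\Sigma\subset\CC$, a connected algebraic curve $\cY$ with a finite unramified covering $z:\cY\to\CC\setminus\Sigma$, compact spaces $\Omega_j$, simple families $C^{(i)}(y)$, $1\le i\le l$, with row blocks $C_{ij}(y,t)$, and scalar functions $d_j(y,t)$, with the following properties.
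\begin{enumerate}
\item[(i)] For $j\ge1$, the space $\Omega_j$ is the disjoint union of finitely many atoms of $\mu_j$ and the support in $\RR\cup\{\infty\}$ of the rest of $\mu_j$. The space $\Omega_0$ is a point. The functions $C_{ij}$ and $d_j$ are continuous on $\cY\times\Omega_j$, regular in $y$, and rational in $t$ on each piece of $\Omega_j$.
\item[(ii)] The operator $z(y)-T$ is invertible if and only if all $C^{(i)}(y)$ are invertible and no $d_j(y,\cdot)$ has a zero on $\Omega_j$.
\item[(iii)] Up to an additive constant,
\begin{equation}\label{eq:det}
\log\Det(z(y)-T)=\sum_i\log\Det C^{(i)}(y)+\sum_j\int\log|d_j(y,t)|\,d\mu_j(t).
\end{equation}
\item[(iv)] Each family is either moving or invertible for all $y$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A generic flag.}
Let $\KK$ be the algebraic closure of $\CC(z)$. Treating $z$ as an indeterminate, we define the index of subspaces of $V\otimes\KK$ by the same formula as before. Such a subspace $U$ is defined over the function field of a curve. Its specializations satisfy $\chi(U(y))=\chi(U)$ for all but countably many $y$: each atom excludes finitely many $y$, and so does the generic value of $t$.

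Since $\cS_z$ is invertible for large $z$, the system over $\KK$ is full. Choose a maximal chain $0=U_0\subset\dots\subset U_l=V\otimes\KK$ of critical subspaces, and an adapted basis of determinant $1$. The quotients $W_i=U_i/U_{i-1}$ are simple over $\KK$.

\emph{Matrices for the factors.}
Outside a finite set of $t$, the fields on $V$ and on the $W_i$ are subbundles of trivial bundles on the projective line. We separate the atoms in this finite set, which defines $\Omega_j$.

The annihilator of a subbundle has a minimal polynomial basis \cite{Fo}. Dividing each row of degree $m$ by $(t+\sqrt{-1})^m$, we get a matrix whose kernel is the subbundle and which has full row rank at all $t\ne-\sqrt{-1}$, including $\infty$. At the separated atoms we choose any matrices of full row rank with the right kernels. This gives matrices $C_j$ for $V$, where $C_0=zc_0-c_1$ and the others do not depend on $z$, and matrices $C_{ij}$ for $W_i$. All are defined over the function field of one curve $\cY$. After removing finitely many fibers, they are regular and have full row rank for every $y$.

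For a general $y$ over a large $z$, the $C_{ij}(y,\cdot)$ describe quotients of critical subspaces of an invertible system. These have splittings, so the number $n_{ij}$ of rows of $C_{ij}$ does not depend on $t$. We have $\sum_jn_{ij}=\dim W_i$, and $C_j$ has $\sum_in_{ij}$ rows.

\emph{Simplicity.}
The function $(y,U)\mapsto E\rank(C_{ij}(y,t)|_U)$ is a uniformly convergent sum of contributions from the atoms and from the generic $t$. Each of them is lower semicontinuous in the Zariski topology. So the pairs $(y,U)$ with $0<\dim U<\dim W_i$ and $\chi(U)\ge0$ form a Zariski closed set. If it projected onto $\cY$, it would contain a curve dominating $\cY$, and this curve would give a proper nonzero critical subspace of $W_i$ over $\KK$. Hence its projection is finite. We remove the corresponding fibers, and all $C^{(i)}$ become simple families.

\emph{The scalar factors.}
The map $W_i\to C_jU_i/C_jU_{i-1}$ induced by $C_j$ has the same kernel as $C_{ij}$. So there is $d_j\in\KK(t)$, or $d_j\in\KK$ at a separated atom, with
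\begin{equation}\label{eq:dj}
\det(C_jv_1,\dots,C_jv_l)=d_j\prod_i\det(C_{ij}v_i)
\end{equation}
whenever each $v_i$ is an $n_{ij}$-tuple of vectors in $U_i$. At any given $(y,t)$ we can choose the $v_i$, constant in the adapted basis, so that the product is nonzero. Hence $d_j$ is regular and \eqref{eq:dj} holds everywhere. This proves (i).

\emph{Determinants and invertibility.}
Let $C(z)$ be the square matrix with row blocks $C_0,\dots,C_g$. Let $C(\infty)$ be the same matrix with $c_0$ in place of $C_0$; it is invertible by Theorem \ref{thm:exact}. Then
\[
C(z)C(\infty)^{-1}=\begin{pmatrix}z-T&*\\0&1\end{pmatrix},
\]
so we may replace $z-T$ by $C(z)$ in (ii) and (iii).

By \eqref{eq:dj}, $d_j(y,t)\ne0$ exactly when all $C_j(t)|_{U_i(y)}$ have their generic ranks. If this fails on a set of positive measure, then some $U_i(y)$ has positive index. So $C(z)$ has a kernel, and both sides of \eqref{eq:det} are $-\infty$.

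Otherwise, multiply each $C_j(t)$ by a measurable unitary adapted to the flag $C_j(t)U_i(y)$, and sort the rows by $i$. In the adapted basis, $C(z)$ becomes block triangular with diagonal blocks $\operatorname{diag}(D_{i0},\dots,D_{ig})\,C^{(i)}(y)$. Here the $D_{ij}(t)$ are bounded square matrices with $\prod_i|\det D_{ij}|=|d_j|$. This proves (ii) and (iii).

Finally, the pairs $(y,y')$ for which there is a nonzero morphism between the systems of the $i$th family form a Zariski closed subset of $\cY\times\cY$. If it is proper, the family is moving. If not, all its systems are isomorphic to one over a large $z$, which is invertible. This proves (iv).
\end{proof}

\subsection{The Spectrum and the Support}

On the resolvent set, the normalized trace of \eqref{eq:Cauchy} is the Cauchy transform of $\mu_T$. The next theorem shows that, in the absence of thin points, the formula is valid on the entire complement of the support of $\mu_T$.

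\begin{thm}\label{thm:support}
Let $X_1,\dots,X_g$ be free with arbitrary distributions, and let $T\in M_k(M)$ be rational.
\begin{enumerate}
\item[(i)] Each component of $\CC\setminus\supp\mu_T$ lies either in the resolvent set or in the spectrum of $T$. In particular, $\partial\spec T\subseteq\supp\mu_T$.
\item[(ii)] If no $\mu_j$ has a thin point, then $\spec T=\supp\mu_T$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $O$ be a component of $\CC\setminus\supp\mu_T$, and let $\DD\subseteq O\setminus\Sigma$ be a disc, which we lift to $\cY$. All terms on the right of \eqref{eq:det} are subharmonic, and their sum is harmonic on $\DD$. So each of them is harmonic there.

The Riesz measure of $\int\log|d_j(\cdot,t)|\,d\mu_j(t)$ is the average of the zero counting measures. Hence $d_j(\cdot,t)$ is zero-free on $\DD$ for almost every $t$. By Hurwitz's theorem, for every $t\in\Omega_j$ it is zero-free or identically zero. The latter is excluded by Proposition \ref{prop:factor}(ii), since $\cY$ is connected and $z-T$ is invertible for large $z$.

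Now apply Proposition \ref{prop:harm} to each moving family. It shows that $z-T$ is invertible either for all $z\in\DD$ or for none. As $O\setminus\Sigma$ is connected, it lies in the spectrum or in the resolvent set. In the first case $O\subseteq\spec T$. In the second case any point of $O\cap\spec T$ is isolated in the spectrum. The range of its Riesz idempotent is a nonzero invariant subspace, and the triangular formula for $\Det$ shows that the point is an atom of $\mu_T$. This is impossible in $O$, and (i) is proved.

For (ii) it remains to exclude the second case of Proposition \ref{prop:harm}. In that case $t_0$ is not an atom of the measure on $\Omega_j$, because the $K_j(z)$ form a splitting. So $j\ge1$, and $t_0$ is an accumulation point of $\supp\mu_j$. The matrix $C_{ij}(z,t)\kappa_j(z)$ is Lipschitz in $t$ and singular at $t_0$. Hence $\|\pi_j(z,t)\|\gtrsim\dist(t,t_0)^{-1}$, apart from the finitely many separated atoms. Since $\pi_j$ is square integrable, $t_0$ is a thin point.
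\end{proof}

\subsection{How to Calculate the Brown Measure}

\begin{thm}\label{thm:inside}
Let $T$ be as in Theorem \ref{thm:support}, with arbitrary distributions $\mu_j$. There is a real algebraic curve $\Gamma\subset\CC$ such that, for $z\notin\Gamma$ and $y\in\cY$ over $z$,
\begin{equation}\label{eq:inside}
2\partial_z\log\Det(z-T)=\sum_j\int\frac{\dot d_j(y,t)}{d_j(y,t)}\,d\mu_j(t)+\sum_{i,j}\Tr\big(\pi_{ij}C_{ij}^+\dot C_{ij}\big).
\end{equation}
Here $\pi_{ij}$ comes from any weight of the $i$th system if the $i$th family is moving, and from its bounded stable splitting otherwise. The right side is continuous on $\CC\setminus\Gamma$. It equals $k\int(z-w)^{-1}d\mu_T(w)$ almost everywhere, and so it determines $\mu_T$.
\end{thm}

\begin{proof}
Let $\cS_y$ denote the systems of a moving family. The existence of a nonzero morphism $\cS_{y'}\to\cS_y^\dagger$ is a Zariski closed condition on $(\bar y,y')$. We claim that it does not hold identically.

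Take $y$ over a large $z$. Then $\cS_y^\dagger$ has no nonzero solutions, so all its subspaces have index at most $0$. Suppose that pairwise non-isomorphic systems $\cS_{y_1},\dots,\cS_{y_p}$ have nonzero morphisms into it. Their direct sum is full, and the kernel of the combined morphism has index at least $0$, so it is critical. If this kernel were nonzero, it would contain a simple critical subspace. The projections of that subspace to the summands are zero or isomorphisms, so it would be one of the summands, which is absurd. Thus the combined morphism is injective, and $p$ is bounded by the dimension of $\cS_y^\dagger$. A moving family has infinitely many isomorphism classes, so the claim follows.

The set of pairs $(\bar y,y)$ is Zariski dense. Hence the $y$ which admit a nonzero morphism $\cS_y\to\cS_y^\dagger$ form a real algebraic set of dimension at most $1$. The zeros of the functions $d_j(\cdot,t)$, $t\in\Omega_j$, lie in a semialgebraic set of dimension at most $1$, since none of these functions vanishes identically. Let $\Gamma$ contain $\Sigma$ and the images of all these sets. Now differentiate \eqref{eq:det}, using Proposition \ref{prop:deriv} and the remark after it.
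\end{proof}

By Proposition \ref{prop:deriv}, each moving family contributes a real analytic and almost everywhere positive density to $\mu_T$ on the open subset of $\CC\setminus\Gamma$ where it has a definite weight.

\subsection{Examples}

\begin{example}[Polynomials and group algebras]
Theorem \ref{thm:support}(ii) applies to all matrices of polynomials in free variables which are semicircular, free Poisson, or of finite spectrum.

The Cayley transform $(X-i)(X+i)^{-1}$ of a standard Cauchy variable is a Haar unitary. So the theorem also applies to all matrices over the group algebra of a free group. Restriction to a subgroup of finite index changes neither the spectrum nor the normalized trace. Hence, for every virtually free group $G$ and every matrix $T$ over $\CC G$, the support of $\mu_T$ is the spectrum of $T$ in the regular representation.
\end{example}

\begin{example}[The condition on thin points is sharp]\label{ex:thin}
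Let $\mu_1$ be any distribution with a thin point $x$. Put $h_0=(X_1-x)(X_1+i)^{-1}$, or $h_0=(X_1+i)^{-1}$ if $x=\infty$. Let $p$ be the kernel projection of $h_0$. Then $h=h_0+p$ is bounded, and $h^{-1}$ is square integrable but unbounded.

The projection $p$ is rational. To see this, let $X_3$ be a free projection with the same trace as $p$. By freeness, $h_0^*h_0+X_3$ is invertible in $L^0$. As the ranks of the two summands add up to $1$, the operator $f=h_0^*h_0(h_0^*h_0+X_3)^{-1}$ is an idempotent. Its range projection is $1-p=f(f+f^*-1)^{-1}$.

Let $u$ be the Cayley transform of a free Cauchy variable $X_2$. Then $T=uh$ is rational and bounded, and $0\in\spec T$. By \cite{HL}, however, $\mu_T$ is supported in $\{|z|\ge\|h^{-1}\|_2^{-1}\}$. Neither $X_2$ nor $X_3$ has a thin point. So a single thin point suffices to destroy the conclusion of Theorem \ref{thm:support}(ii).
\end{example}

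\end{document}
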